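# A Complexity Trichotomy for Branching-Time Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Satisfiability is EXPTIME-complete for CTL and 2EXPTIME-complete for CTL⁺ and CTL\*. These results concern particular temporal operators, and they do not say which property of an operator causes the second exponential.

We answer this question for every finite set of ω-regular future operators that is closed under unfolding. Add such a set to CTL, either with Boolean combinations as in CTL⁺ or with nesting as in CTL\*. The resulting satisfiability problem is always complete for one of EXPTIME, EXPSPACE and 2EXPTIME. Three decidable properties of the operators determine which case holds. The same classification applies to the corresponding alternating-time logics and to reactive synthesis.

The upper bounds come from a single satisfiability game. The lower bounds show that every operator outside the easy classes can be used to store an exponential amount of information. In particular, in the presence of nesting, any operator that is not a combination of bounded look-ahead and periodic fairness constraints carries the full complexity of CTL\*.

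## 1. Introduction

Branching-time logics differ in what they allow under a path quantifier. CTL allows one temporal operator, CTL⁺ allows Boolean combinations of operators, and CTL\* also allows nesting. The first step raises the complexity of satisfiability from EXPTIME [EH85, FL79] to 2EXPTIME [JL03]. The second step costs nothing more [VS85, EJ99].

Friedmann, Latte and Lange [FLL13] treat these three logics by satisfiability games. They identify, for each logic, the deterministic automata needed to check the winning condition. Their analysis traces the cost to universally quantified path formulas, whose obligations accumulate along a play.

**The question.** Next, until and release are only a few of the possible temporal operators, since every ω-regular language defines one [Wol83]. Which operators make the accumulation of obligations expensive? Does any logic lie strictly between the two known levels? Is nesting always free?

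**The classification.** We introduce three increasingly large classes of operators.

- *Local* operators inspect a bounded prefix of the path.
- *Fair* operators may also ask which bounded patterns occur infinitely often.
- *Reversible* operators have automata in which two runs that stay apart for long enough can never merge.

Theorem 3 shows that satisfiability is complete for the following classes.

| Set of operators | Boolean combinations only | With nesting |
|---|---|---|
| local | EXPTIME | EXPTIME |
| fair, not local | EXPSPACE | EXPSPACE |
| reversible, not fair | EXPSPACE | 2EXPTIME |
| not reversible | 2EXPTIME | 2EXPTIME |

The classical results are instances of the first and last rows. The second row contains CTL extended by arbitrary path formulas over "next" and "infinitely often". The third row is the only one in which nesting changes the class. The table also covers multi-agent logics, an extension proposed in [FLL13].

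**Organisation.** Section 2 defines the logics and states the theorem. Section 3 presents the games and Section 4 proves them correct. Section 5 derives the upper bounds. Section 6 proves the lower bounds and shows that the classification is effective. Section 7 compares the theorem with earlier results, and Section 8 describes what remains open.

## 2. Branching-Time Logics over Arbitrary Operators

For an infinite word $\alpha$, let $\alpha^i$ be its suffix from position $i$ and $\alpha[i,j)$ its factor from position $i$ to $j-1$.

An *operator* of arity $k$ is an ω-regular language $L\subseteq\Sigma^\omega$ with $\Sigma=\{0,1\}^k$. A path $\pi$ satisfies $L(\psi_1,\dots,\psi_k)$ if its *argument word* lies in $L$. The $i$-th letter of that word lists the truth values of $\psi_1,\dots,\psi_k$ on $\pi^i$.

The *derivative* of $L$ by a finite word $u$ is $L\cdot u=\{\alpha\mid u\alpha\in L\}$. Every operator has finitely many derivatives. We call $\emptyset$ and $\Sigma^\omega$ *trivial*.

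A *basis* is a finite set of operators closed under derivatives. Closure says that unfolding an operator by one step, as a tableau rule does, produces no new operators. Every finite set of operators generates a basis. For $\mathsf X,\mathsf U,\mathsf R,\mathsf F,\mathsf G$ and $\mathsf{GF}$, this adds only constants and the identity.

Fix a basis $\mathcal B$. The logic ATL\*$[\mathcal B]$ has the following state formulas $\varphi$ and path formulas $\psi$:

$$\varphi::=p\mid\neg\varphi\mid\varphi\wedge\varphi\mid\langle\!\langle A\rangle\!\rangle\mathsf X\varphi\mid\langle\!\langle A\rangle\!\rangle(\varphi\,\mathsf U\,\varphi)\mid\langle\!\langle A\rangle\!\rangle\mathsf G\varphi\mid\langle\!\langle A\rangle\!\rangle\psi$$

$$\psi::=\varphi\mid\neg\psi\mid\psi\wedge\psi\mid L(\psi,\dots,\psi)\qquad(L\in\mathcal B).$$

Here the *coalition* $A$ is a subset of a finite non-empty set $Ag$ of agents, which is part of the input.

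The semantics is that of [AHK02]. In each state every agent has a non-empty set of actions, and the joint action determines the successor. The formula $\langle\!\langle A\rangle\!\rangle\psi$ holds if the agents in $A$ have strategies, depending on the sequence of states visited, under which all paths satisfy $\psi$.

With one agent and $\mathsf E=\langle\!\langle Ag\rangle\!\rangle$ we obtain CTL\*$[\mathcal B]$. The fragments ATL⁺$[\mathcal B]$ and CTL⁺$[\mathcal B]$ require all arguments of operators to be state formulas. As in [FLL13], the size of a formula is the number of its distinct subformulas.

A *linear formula* is built from atoms by Boolean connectives and operators. It is *flat* if no operator occurs inside another.

An instance of *synthesis over $\mathcal B$* consists of a set of propositions including $\mathit{goal}$, an initial valuation, a propositional formula $\delta(v,b,v')$, and a linear formula $\psi$ over $\mathcal B$. At valuation $v$, player 1 chooses a bit $b$. Player 0 must then choose a valuation $v'$ satisfying $\delta(v,b,v')$. The question is whether she can always move and ensure $\mathsf{GF}\mathit{goal}\wedge\mathsf G\psi$. In *flat synthesis*, $\psi$ is flat.

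**Definition 1.** An operator $L$ is

- *local* if, for some $d$, the derivative $L\cdot u$ is trivial whenever $|u|\ge d$;
- *fair* if, for some $m\ge1$, membership of a word $B_0B_1\cdots$ with $B_i\in\Sigma^m$ depends only on $B_0$ and on the set of pairs $(B_i,B_{i+1})$ occurring infinitely often;
- *oblivious* if, for some $d$, we have $L\cdot u=L\cdot u'$ whenever $|u|=|u'|\ge d$ and $u,u'$ share their first $d$ letters;
- *reversible* if, for some $d$, all derivatives $K,K'$ of $L$ and all words $u,v$ with $|u|\ge d$ satisfy
$$K\cdot uv=K'\cdot uv\ \Longrightarrow\ K\cdot u=K'\cdot u.$$

A basis has one of these properties if all its members do. Obliviousness is needed only in the proofs.

**Lemma 2.** *Each property in Definition 1 implies the next. Moreover, if $L$ is oblivious, there is an $m_0\ge1$ such that, for $|u|\ge m_0$, the derivative $L\cdot u$ depends only on the first $m_0$ letters of $u$ and on $|u|\bmod m_0$.*

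*Proof.* The first two implications are immediate. Let $L$ be oblivious with constant $d$, and fix a letter $a$. Every derivative by a word of length at least $d$ has the form $L\cdot u_0a^j$ with $|u_0|=d$. For each $u_0$ this sequence is ultimately periodic in $j$. Take for $m_0$ a common multiple of the periods that exceeds $d$ plus every preperiod.

Now suppose $K\cdot uv=K'\cdot uv$ with $|u|\ge m_0$. Extend $v$ to a word $v'$ whose length is divisible by $m_0$. Then $K\cdot u=K\cdot uv'=K'\cdot uv'=K'\cdot u$. ∎

None of the implications can be reversed. The operator $\mathsf{GF}$ is fair but not local. "From some point on, $p$ and $q$ occur alternately" is oblivious but not fair. "$p$ holds a finite and even number of times" is reversible but not oblivious. The operator $\mathsf X$ is local, while $\mathsf F$ and $\mathsf U$ are not reversible.

**Theorem 3.** *Let $\mathcal B$ be a basis.*

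1. *Satisfiability of CTL⁺$[\mathcal B]$, satisfiability of ATL⁺$[\mathcal B]$ and flat synthesis over $\mathcal B$ are EXPTIME-complete if $\mathcal B$ is local, EXPSPACE-complete if it is reversible but not local, and 2EXPTIME-complete otherwise.*
2. *Satisfiability of CTL\*$[\mathcal B]$, satisfiability of ATL\*$[\mathcal B]$ and synthesis over $\mathcal B$ are EXPTIME-complete if $\mathcal B$ is local, EXPSPACE-complete if it is fair but not local, and 2EXPTIME-complete otherwise.*
3. *Given Büchi automata for the members of $\mathcal B$, one can decide which case holds.*

The remaining sections prove this theorem.

## 3. Satisfiability Games

A *game* has finitely many positions, some of them initial. Each position has a non-empty finite set of moves. A move carries a *letter*, which is a set of atoms, and a set of target positions.

Player 0 chooses an initial position. Then, repeatedly, player 1 chooses a move and player 0 chooses one of its targets. She loses if she cannot choose. The winner of an infinite play is determined by its sequence of letters.

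### 3.1 The Game Rules

Fix $\vartheta\in$ ATL\*$[\mathcal B]$. Regard its propositions and its quantified subformulas $\eta=\langle\!\langle A\rangle\!\rangle\psi_\eta$ as atoms. Each $\psi_\eta$ then becomes a linear formula. A *label* is a set of these atoms.

Each $\eta$ has two *claims*, both with coalition $A$. The positive claim has the formula $\psi_\eta$, and the negative claim has the formula $\neg\psi_\eta$. We write $\psi_c$ for the formula of a claim $c$. A label *makes* the positive claim if it contains $\eta$, and the negative claim otherwise.

Positive claims with $A=\emptyset$ and negative claims with $A=Ag$ are *universal*, as they speak about all paths. All other claims are *strategic*.

A collection of strategic claims is *compatible* if

- its positive members have pairwise disjoint coalitions, and
- it has at most one negative member, whose coalition then includes those of all positive members.

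No claim can occur twice in a compatible collection.

**Definition 4.** A position of $\mathcal G_\vartheta$ is a pair $(a,P)$ of a label and a set of strategic claims. It is initial if $a$ satisfies $\vartheta$ propositionally and $P=\emptyset$.

The *available* claims at $(a,P)$ are an *old* copy of each member of $P$ and a *new* copy of each strategic claim made by $a$. A move is a compatible collection of available claims, possibly empty. Its letter consists of $a$ and an atom $\mathit{old}_c$ or $\mathit{new}_c$ for each selected copy. Its targets are all $(a',P')$ where $P'$ is the set of selected claims.

### 3.2 The Winning Conditions

Player 0 wins an infinite play if the following two conditions hold.

- **(W1)** For every universal claim $c$, the formula $\psi_c$ holds at every point at which $c$ is made.
- **(W2)** For every strategic claim $c$, if $\mathit{old}_c$ holds from some point on, then $\psi_c$ holds at the last point carrying $\mathit{new}_c$.

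That last point exists, because $\mathit{old}_c$ excludes $\mathit{new}_c$ and occurs only directly after $\mathit{old}_c$ or $\mathit{new}_c$. We assume this of every game that uses (W2).

**Theorem 5.** *The formula $\vartheta$ is satisfiable iff player 0 has a winning strategy in $\mathcal G_\vartheta$.*

## 4. Correctness Proofs

### 4.1 Soundness

Fix a winning strategy. The states of the model are the finite plays conforming to it, labelled as their last positions. Each state has one child for every compatible collection of available claims.

We define the actions by a version of the voting construction of Goranko and van Drimmelen [GvD06]. Number the available negative claims $1,\dots,n$. Each agent names a number modulo $n+1$, and either abstains or votes for one available positive claim.

- A positive claim is selected if its whole coalition votes for it.
- A negative claim is selected if the named numbers add up to its number modulo $n+1$ and all agents outside its coalition abstain.

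The selected collection is compatible, and it determines the successor.

We show by induction on $\eta$ that $\eta$ holds at a state iff it belongs to the label. Let $c$ be the claim about $\eta$ made there. By induction, the atoms inside $\psi_c$ have their intended meaning at all states.

If $c$ is universal, then (W1) shows that all paths from the state satisfy $\psi_c$.

If $c$ is positive and strategic, its coalition votes for the new copy of $c$ and afterwards always for the old copy. By (W2), every resulting path satisfies $\psi_c$.

If $c$ is negative and strategic, some agent lies outside its coalition. Against any strategies of the coalition, the other agents abstain and adjust the sum. They thereby select first the new copy of $c$ and then always the old copy. By (W2), the resulting path violates $\psi_\eta$.

Hence all labels are truthful, and the root satisfies $\vartheta$. ∎

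### 4.2 Completeness

Fix a model of $\vartheta$. Player 0 follows a path in it and always plays the true label of the current state. This guarantees (W1).

Whenever a new positive claim is selected, she fixes strategies witnessing it. Whenever a new negative claim is selected, she fixes a counter-strategy. This answers each joint action of the coalition so that every resulting path satisfies $\psi_c$. It exists by positional determinacy of parity games [EJ91, Zie98], applied to the product of the model with a deterministic parity automaton for $\psi_c$.

Compatibility lets her follow all selected witnesses at once. The positive coalitions act according to their strategies. If a negative claim is selected, the rest of its coalition acts arbitrarily and its counter-strategy supplies the remaining actions. Otherwise all remaining actions are arbitrary.

If a claim stays selected forever, the path conforms to its witness from the point at which the claim was last new. This gives (W2). ∎

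## 5. Decision Procedures

A *specification over $\mathcal B$* is a conjunction of $\mathsf{GF}\mathit{goal}$, a formula $\mathsf G\psi$, and conditions of the form (W2), where $\psi$ and all $\psi_c$ are linear formulas over $\mathcal B$. It is flat if these formulas are.

**Lemma 6.** *Satisfiability of $\vartheta$ reduces in exponential time to solving a game with a specification over $\mathcal B$ of size $O(|\vartheta|)$. The specification is flat if $\vartheta\in$ ATL⁺$[\mathcal B]$.*

*Proof.* We remove the conditions for claims built directly with $\mathsf X$, $\mathsf U$ or $\mathsf G$. For such a claim, both $\psi_c$ and $\mathsf G(q\to\psi_c)$, with $q$ propositional, have complete deterministic Büchi automata of constant size. This handles (W1).

For (W2), restart the automaton for $\psi_c$ at every $\mathit{new}_c$. Require that infinitely often $\mathit{old}_c$ fails or the automaton is in a final state.

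Take the product of $\mathcal G_\vartheta$ with these automata, and merge their Büchi conditions into $\mathsf{GF}\mathit{goal}$ by a cyclic counter. The remaining instances of (W1) form one formula $\mathsf G\psi$. ∎

A synthesis instance also expands into a game of exponential size with such a specification. From now on, let the game have size at most $2^n$ and the specification size at most $n$. We restrict letters to the atoms of the specification.

### 5.1 The General Case

**Proposition 7.** *For every basis, the game can be solved in time $2^{2^{O(n)}}$.*

*Proof.* The specification is a linear formula of size $O(n)$ over the fixed set $\mathcal B\cup\{\mathsf X,\mathsf F,\mathsf G\}$. For each operator $L$, consider the words $\alpha$ annotated at every position $i$ with the truth value of $\alpha^i\in L$. They form an ω-regular language, so a fixed Büchi automaton recognises them.

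An automaton for the specification guesses the truth values of all subformulas and checks them with a product of $O(n)$ such automata. It has $2^{O(n)}$ states. Determinisation gives a parity automaton with $2^{2^{O(n)}}$ states and $2^{O(n)}$ priorities [Pit06]. Its product with the game is a parity game, and parity games of size $s$ with $p$ priorities can be solved in time $s^{O(p)}$ [Zie98]. ∎

### 5.2 Deterministic Automata for the Easier Cases

An *observer* for a linear formula $\psi$ consists of a deterministic automaton without acceptance condition, a delay $D\ge1$, and a Boolean function $\mathit{val}$. For a word $\gamma$, let $s_t$ be the state reached after $t$ letters and $I$ the set of states occurring infinitely often. We require, for all $\gamma$ and $i$,

$$\gamma^i\models\psi\iff \mathit{val}(s_{i+D},I)=1 .$$

The observer is *small* if $D$ is polynomial in $|\psi|$, and the automaton can be built and $\mathit{val}$ evaluated in time $2^{\mathrm{poly}(|\psi|)}$.

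**Lemma 8.** *Over a fair basis, every linear formula has a small observer. Over a local basis, $\mathit{val}$ can be made independent of $I$.*

*Proof.* If a block length witnesses fairness, so do its multiples. Choose one length $m$ for the whole basis. Put $D_h=2mh+1$, and let $D$ be its value at the operator depth of $\psi$.

The automaton stores the last $D$ letters and the time modulo $m$. Thus $I$ determines the set $W$ of pairs $(j\bmod m,\ \gamma[j,j+D))$ that occur infinitely often.

We claim that the truth value at $j$ of a subformula of depth $h$ is determined by $W$, $j\bmod m$ and $\gamma[j,j+D_h)$. Only operators need attention. Cut the argument word starting at $j$ into blocks $B_0B_1\cdots$ of length $m$. By induction, $(B_r,B_{r+1})$ is determined by $W$, $j\bmod m$ and the factor of $\gamma$ of length $D_h$ at $j+rm$.

For $r=0$ this gives $B_0$. The pairs that occur infinitely often are obtained from the members of $W$ with first component $j\bmod m$. Membership in the operator then follows from a fixed finite table. For given $W$, all these functions can be tabulated bottom-up in exponential time.

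For a local basis and large enough $m$, only $B_0$ is needed. ∎

**Lemma 9.** *Over a reversible basis, every flat formula has a small observer.*

*Proof.* Choose one constant $d\ge1$ for the whole basis, and put $D=d$. Consider a subformula $L(\vec\varphi)$. Its argument word $\alpha$ is a letter-by-letter image of $\gamma$. Let $Q$ be the set of derivatives of $L$.

The automaton stores the last $d$ letters. For each such subformula it also stores

- the map $K\mapsto K\cdot\alpha[0,t)$ on $Q$, and
- for each $K\in Q$, the state of a fixed deterministic parity automaton for $K$ reading $\alpha$.

This takes $O(|\psi|)$ bits. The set $I$ determines which $K\in Q$ contain $\alpha$.

For $|u|,|v|\ge d$, reversibility gives $|Q\cdot u|=|Q\cdot uv|\le|Q\cdot v|$. By symmetry, all these sets have the same size. Hence the inclusion

$$Q\cdot\alpha[0,i+d)\subseteq Q\cdot\alpha[i,i+d)$$

is an equality. So some $K\in Q$ satisfies $K\cdot\alpha[0,i+d)=L\cdot\alpha[i,i+d)$, and such a $K$ can be found from $s_{i+d}$.

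Now $\alpha^i\in L$ iff $\alpha\in K$. The atoms at position $i$ are also stored in $s_{i+d}$, so $\psi$ can be evaluated. ∎

### 5.3 Solving the Games

**Proposition 10.** *The game can be solved in space $2^{\mathrm{poly}(n)}$ if $\mathcal B$ is fair, or if $\mathcal B$ is reversible and the specification is flat. It can be solved in time $2^{\mathrm{poly}(n)}$ if $\mathcal B$ is local.*

*Proof.* Take the product of the game with small observers for $\psi$ and all $\psi_c$. Also store as many recent letters as the largest delay. For each $c$, add a register that records the state of its observer at time $i+D$ whenever letter $i$ contains $\mathit{new}_c$. The product has size $2^{\mathrm{poly}(n)}$.

Let $O$ be the set of positions visited by a play of the product, and $I$ the set of those visited infinitely often. The condition $\mathsf G\psi$ is evaluated by applying $\mathit{val}$ to all observer states in $O$ after the initial delay. If $\mathit{old}_c$ eventually holds forever, the register of $c$ is eventually constant, so (W2) is evaluated from $I$. Thus $O$ and $I$ determine the winner in exponential time.

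For $v\in O$, let $\mathit{Win}(v,O)$ say that player 0 wins from $v$ when exactly $O$ has been visited so far. To compute it, restrict the game to $O$. Replace each target $v'\notin O$ by a winning or losing sink, according to a recursive call $\mathit{Win}(v',O\cup\{v'\})$.

What remains is a Muller game. McNaughton's algorithm solves it in space polynomial in its size, given a test for winning sets of positions [McN93, HD05]. The recursion depth is at most the number of positions. The total space is therefore $2^{\mathrm{poly}(n)}$.

For a local basis, $\mathit{val}$ ignores $I$. Then $\mathsf G\psi$ is a safety condition on the product. Condition (W2) says that infinitely often $\mathit{old}_c$ fails or $\mathit{val}$ accepts the register. A cyclic counter turns this into a Büchi game, which is solvable in time polynomial in its size. ∎

This proves all upper bounds in Theorem 3.

## 6. Lower Bounds

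It suffices to prove the lower bounds for synthesis.

**Lemma 11.** *Synthesis over $\mathcal B$ reduces in polynomial time to satisfiability of CTL\*$[\mathcal B]$. Flat synthesis reduces to satisfiability of CTL⁺$[\mathcal B]$.*

*Proof.* Add a proposition $b$, and for each proposition $p$ a copy $p^-$ that holds its previous value. Conjoin a description of the initial valuation with

$$\mathsf{AG}\Big(\bigwedge_p\big((p\to\mathsf{AX}p^-)\wedge(\neg p\to\mathsf{AX}\neg p^-)\big)\wedge\mathsf{EX}b\wedge\mathsf{EX}\neg b\wedge\mathsf{AX}\,\delta(\vec p^{\,-},b,\vec p)\wedge\mathsf{AF}\mathit{goal}\wedge\mathsf A\psi\Big).$$

The tree of plays of a winning strategy is a model. Conversely, given a model, player 0 wins by moving to a successor carrying the bit chosen by player 1. ∎

We use the theorem that alternating polynomial space, exponential time and exponential space equal EXPTIME, EXPSPACE and 2EXPTIME, respectively [CKS81]. Synthesis is EXPTIME-hard even for a valid $\psi$, because a valuation can hold a configuration of polynomial size.

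### 6.1 Copy Games

A *copy game* is a synthesis instance without $\psi$, together with a number $N=2^n$, with $n$ given in unary, and two propositions $r$ and $w$. Its steps are called *rounds*. We write $r_t,w_t$ for the values in round $t$, and the rules enforce $r_t=0$ for $t<N$. A round $t\ge N$ is a *lie* if $r_t\ne w_{t-N}$.

**Lemma 12.** *For each $Z\in$ 2EXPTIME there is a polynomial-time map from words $z$ to copy games with the following properties.*

1. *If $z\in Z$, player 0 can ensure $\mathsf{GF}\mathit{goal}$ without ever lying.*
2. *If $z\notin Z$, player 1 can ensure that every infinite play satisfying $\mathsf{GF}\mathit{goal}$ has infinitely many lies.*

*For $Z\in$ EXPSPACE, the strategy in (2) can additionally ensure that every infinite play has a lie before round $N^2$.*

*Proof.* Take an alternating exponential-space machine for $Z$ that branches in two ways and halts on all branches. Encode its configurations by $N$ bits. Group the rounds into *rows* of length $N$, and the rows into *runs*.

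In the first row of a run, the $w$-bits must spell the initial configuration. Its $r$-bits are unconstrained, except in the very first row of the play.

In each later row, the $r$-bits must spell a configuration and the $w$-bits its successor. The branch is chosen at the start of the row, by player 0 in existential states and by player 1 in universal states. The machine state is kept in the valuation. A counter and a finite automaton, whose guesses are made by player 0, enforce these rules.

After an accepting row, $\mathit{goal}$ holds once and a new run begins. After a rejecting row, player 0 cannot move.

If $z\in Z$, player 0 copies honestly and follows an accepting strategy in every run. Otherwise player 1 follows a refuting strategy in every run, for as long as that run is a correct computation. Every accepting run must then contain a lie.

For $Z\in$ EXPSPACE, use an alternating exponential-time machine, and let $N$ exceed its running time by at least two. Without a lie, the first run is rejected within $N$ rows. ∎

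It remains to detect lies using only the given operators. All our constructions stretch each round to a constant number $\ell\ge2$ of steps, its *phases* $0,\dots,\ell-1$. The valuation records the phase, the data of the current and previous rounds, and suitable counters.

Stretching gives player 1 a spare bit in each round. With it he may *challenge* a round $t'\ge N$ after seeing $r_{t'}$.

In Sections 6.2 and 6.3, a challenge stops the copy game at the end of round $t'$. From then on $\mathit{goal}$ holds forever. We construct $\psi$ with the following property.

> **(∗)** Every infinite play without a challenge satisfies $\mathsf G\psi$. If round $t'$ is challenged and no earlier round is a lie, then $\mathsf G\psi$ holds iff $t'$ is not a lie.

Given (∗), player 0 wins iff $z\in Z$. For $z\in Z$ she plays honestly. For $z\notin Z$, player 1 follows Lemma 12 and challenges the first lie.

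We also need standard facts about an ω-regular language $L$ [PP04]. There is a computable congruence $\sim$ of finite index on $\Sigma^+$ such that, whenever $u_i\sim v_i$ for all $i$,

$$u_0u_1\cdots\in L\iff v_0v_1\cdots\in L .$$

The same then holds for every derivative of $L$, and congruent words act identically on derivatives. A non-empty word $e$ is *idempotent* if $ee\sim e$. Every non-empty word has an idempotent power. There is a computable $k$ such that every word of length $k$ has an idempotent factor.

### 6.2 Lower Bounds without Nesting

A *track* is a tuple of propositions whose values are prescribed by $\delta$, so that it spells a word over $\Sigma$.

Suppose $K\in\mathcal B$ is non-trivial and $K\cdot e=K$ for a word $e$ of length $\ell$. Choose ultimately periodic words $\beta_1\in K$ and $\beta_0\notin K$.

To *report* a bit $c$ computed from the challenged round, add a track that spells $e$ in every round and $\beta_c$ after the stop. Let $\hat c$ be the formula applying $K$ to this track. On a play with a challenge, $\hat c$ has the value $c$ in phase 0 of every round played. Numbers are reported bit by bit.

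Report the constants 0 and 1 as well, and put $\mathit{chal}=\hat1\wedge\neg\hat0$. In phase 0 of a round, this holds exactly on plays with a challenge, since otherwise both tracks spell $e^\omega$. Let $\mathit{start}$ mark phase 0 of the rounds played.

**Proposition 13.** *If $\mathcal B$ is not local, flat synthesis over $\mathcal B$ is EXPSPACE-hard.*

*Proof.* Some operator has non-trivial derivatives by arbitrarily long words. A derivative repeats along such a word. This gives a non-trivial $K\in\mathcal B$ and a word $e$ with $K\cdot e=K$, and we may assume $|e|\ge2$.

Use the last part of Lemma 12. Count the rounds $t$ up to $N^2$, and allow challenges only before round $N^2$. Report $s=t'-N$ and $r_{t'}$. The flat formula

$$\psi=(\mathit{start}\wedge\mathit{chal}\wedge t=\hat s)\to(w\leftrightarrow\hat r)$$

satisfies (∗). ∎

**Proposition 14.** *If $\mathcal B$ is not reversible, flat synthesis over $\mathcal B$ is 2EXPTIME-hard.*

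*Proof.* There are derivatives $K_1,K_2$ of some operator and words $u,v$ with

$$|u|\ge k,\qquad K_1\cdot u\ne K_2\cdot u,\qquad K_1\cdot uv=K_2\cdot uv .$$

Write $u=u_1eu_2$ with $e$ idempotent, and let $f$ be an idempotent power of $u_2ve$. The two derivatives $K_i\cdot u_1e$ are distinct and fixed by $e$. The word $f$ maps both to one derivative $K'$. Let $K$ be one of the two that differs from $K'$. Then

$$K\cdot e=K,\qquad K\cdot f=K'\cdot e=K'\cdot f=K'\neq K .$$

In particular, $K$ is non-trivial. Taking powers, assume $|e|=|f|=\ell\ge2$. Choose an ultimately periodic $\beta$ in exactly one of $K$ and $K'$.

For each $c\in\{0,1,2\}$ add a track. It spells $f$ in every round of the rows congruent to $c+2$ modulo 3, it spells $e$ in all other rounds, and it spells $\beta$ after the stop.

Consider a play with a challenge, and the start of a round in a row $j\equiv c\pmod 3$. The value of $K$ on track $c$ reveals whether an $f$ is still to come. None is to come iff the challenge lies in row $j$ or $j+1$. Hence a flat formula $\mathit{fresh}$ expresses this condition.

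Report $s=(t'-N)\bmod 3N$ and $r_{t'}$, and put

$$\psi=(\mathit{start}\wedge\mathit{chal}\wedge\mathit{fresh}\wedge t\bmod 3N=\hat s)\to(w\leftrightarrow\hat r).$$

The premise holds exactly at the start of round $t'-N$, which gives (∗). ∎

### 6.3 Reversible Operators That Are Not Oblivious

The previous proof discards old obligations by merging derivatives. A reversible operator does not permit this. With nesting, however, it can update a stored bit in place.

**Lemma 15.** *If $L$ is reversible but not oblivious, it has derivatives $K_0\ne K_1$ and words $e,g,h$ of a common length $\ell\ge2$ such that*

$$K_0\cdot e=K_0,\quad K_1\cdot e=K_1,\quad K_0\cdot g=K_1,\quad K_1\cdot h=K_0 .$$

*Proof.* Let $d$ witness reversibility. Choose words $u,u'$ of equal length that share their first $k$ letters and have different derivatives. Append to both the first $d$ letters of a word distinguishing these derivatives. By reversibility, we now have $L\cdot uv\ne L\cdot u'v$ for every $v$.

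Write $u=xey$ and $u'=xey'$ with $e$ idempotent. Replace $e$ by a power of length at least $\max(d,2)$. Append a common word to $y$ and $y'$ so that they end in $e$ and their length is divisible by $|e|$.

Let $Q$ be the set of derivatives of $L$. Both $y$ and $y'$ map $Q\cdot e$ into itself, and by reversibility they do so injectively. Let $p$ be a common multiple of the orders of these two permutations. Put

$$K_0=L\cdot xey,\quad K_1=L\cdot xey',\quad g=y^{p-1}y',\quad h=(y')^{p-1}y .$$

Finally replace $e$ by its power of length $|g|$. ∎

**Proposition 16.** *If $\mathcal B$ contains such an operator, synthesis over $\mathcal B$ is 2EXPTIME-hard.*

*Proof.* Use $K_0$ and $e$ for reports. Reported bits can be read in every phase: in phase $j$, apply the derivative of $K_0$ by the first $j$ letters of $e$. Report $s=(t'+1)\bmod N$ and $r_{t'}$. Let $\mathit{match}$ say that the copy game has not stopped and $t\bmod N=\hat s$.

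Add two tracks.

- The track $\mathit{idle}$ spells $e$ in every round. After the stop it spells an ultimately periodic word $\beta$ that lies in exactly one of $K_0,K_1$.
- In a round $t\geq1$, the track $\mathit{update}$ spells $g$ if $(r_{t-1},w_{t-1})=(0,1)$ and $h$ if this pair is $(1,0)$. In all other cases it spells $e$.

Define the arguments

$$\chi_i=(\mathit{match}\wedge\mathit{update}_i)\vee(\neg\mathit{match}\wedge\mathit{idle}_i).$$

Suppose round $t'$ is challenged. The argument word from position 0 consists of the updates for the rounds $t<t'$ with $t\equiv t'\pmod N$, interspersed with copies of $e$ and followed by $\beta$.

If none of these rounds is a lie, the part before $\beta$ leads from $K_0$ to $K_c$ with $c=w_{t'-N}$. Hence either $K_0(\vec\chi)$ or its negation, depending only on $\beta$, has the value $w_{t'-N}$ at position 0. Call this formula $\mathit{stored}$.

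Let $\mathit{init}$ mark position 0. Then $\psi=(\mathit{init}\wedge\mathit{chal})\to(\mathit{stored}\leftrightarrow\hat r)$ satisfies (∗). ∎

### 6.4 Oblivious Operators That Are Not Fair

An oblivious operator cannot notice a single late change in its argument word. We show that, unless it is fair, it can notice infinitely many copying errors. Below, the *verdict* of a word is the truth value of its membership in $K$.

**Lemma 17.** *Let $L$ be oblivious but not fair. There are a derivative $K$ of $L$, a number $m$, a truth value $\sigma$, a non-empty word $e$, and words $x_0,x_1,y_0,y_1$ with the following properties.*

1. *The derivative $K\cdot u$ depends only on $|u|\bmod m$.*
2. *The length of $e$ divides $m$, and $m$ divides $|x_bey_c|$ for all $b,c\in\{0,1\}$.*
3. *Consider a word $\prod_{i\ge0}x_{b_i}e^{j_i}y_{c_i}$ with all $j_i\ge1$. Its verdict is $\sigma$ if $b_i=c_i$ for almost all $i$. Its verdict is $\neg\sigma$ if $(b_i,c_i)=(0,1)$ for infinitely many $i$.*

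*Proof.* Let $m=m_0\cdot k!$, with $m_0$ from Lemma 2. Call the members of $\Delta=\Sigma^m$ *blocks*.

As $L$ is not fair, it separates two sequences of blocks that have the same first block $B_0$ and the same set $\Pi$ of adjacent pairs occurring infinitely often. Put $K=L\cdot B_0$. Lemma 2 gives (1). In particular, adding or deleting finitely many blocks does not change a verdict.

*Loops.* For $u,v\in\Delta^+$, write $u\equiv v$ if $u\sim v$ and both have the same first block, last block and set of adjacent pairs. This is a congruence of finite index. A *loop* is a word $h\in\Delta^+$ with $hh\equiv h$ whose set of adjacent pairs is $\Pi$. Its verdict is that of $h^\omega$.

Take any sequence whose set of infinitely recurring pairs is $\Pi$. By Ramsey's theorem, it has a suffix $h_1h_2\cdots$ in which all $h_i$ are $\equiv$-equivalent to one loop $h$. We call $h$ a *limit* of the sequence. It has the same verdict as the sequence. Thus both verdicts occur among loops.

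Say that $u$ *divides* $v$ if $v\equiv sut$ for some $s,t\in\Delta^*$. This relation is transitive. We need three facts.

(a) A word of blocks that occurs infinitely often in a sequence divides each of its limits. Indeed, it occurs within some $h_ih_{i+1}\cdots h_j\equiv h$.

(b) Loops $h,h'$ that divide each other have the same verdict. In a finite semigroup, idempotents that divide each other are conjugate [PP04]. So $h\equiv st$ and $h'\equiv ts$ for some $s,t$, and $(st)^\omega=s(ts)^\omega$.

(c) Any two loops $h,h'$ divide a common loop. They share a block $B$, say $h=sBt$ and $h'=s'Bt'$. The sequence $(h\,sBt'\,h'\,s'Bt)^\omega$ has $\Pi$ as its set of recurring pairs. By (a), both loops divide its limit.

*A critical loop.* By (c) and the finite index, some loop $h^*$ is divided by all loops. Let $\neg\sigma$ be its verdict. Among the loops with verdict $\sigma$, choose $h$ maximal under divisibility. Then:

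> (†) If $h$ divides a loop $h'$ and $h'$ does not divide $h$, then $h'$ has verdict $\neg\sigma$.

By (b), $h^*$ does not divide $h$. Let $u\in\Delta^+$ be a shortest factor of $h^*$ that does not divide $h$. Every block and every adjacent pair of $h^*$ occurs in $h$. Hence $u=AzC$ with $A,C\in\Delta$ and $z\in\Delta^+$. By minimality, there are $s_0,t_0,s_1,t_1\in\Delta^*$ with

$$s_0Azt_0\equiv h\equiv s_1zCt_1 .$$

As a word over $\Sigma$, write $z=z_1ez_2$ with $e$ idempotent for $\sim$ and $|e|\le k$. Put

$$x_0=hs_0Az_1,\quad y_0=z_2t_0,\quad x_1=hs_1z_1,\quad y_1=z_2Ct_1 .$$

Each $x_bey_c$ is a word of blocks, which gives (2).

*Verification of (3).* Since $e$ is idempotent, we may assume that all $j_i$ equal 1. We have $x_bey_b\equiv h$ for both $b$. This proves the first statement.

Each $x_bey_c$ begins with $h$ and ends with the last block of $h$. All its adjacent pairs lie in $\Pi$, because its two halves overlap in the non-empty word of blocks $z$. Consequently every infinite product of these words has $\Pi$ as its set of recurring pairs. It therefore has a limit $h'$, and $h$ divides $h'$ by (a).

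If $x_0ey_1$ occurs infinitely often, then its factor $u$ divides $h'$. Since $u$ does not divide $h$, neither does $h'$. By (†), the verdict is $\neg\sigma$. ∎

**Proposition 18.** *If $\mathcal B$ contains such an operator, synthesis over $\mathcal B$ is 2EXPTIME-hard.*

*Proof.* Let $\ell\ge2$ be a multiple of $m$ that is at least $|y_cx_be|$ for all $b,c$. By Lemma 17(2), appending one or more copies of $e$ to $y_cx_b$ gives a word $z_{cb}$ of length $\ell$.

Let $\mu,\rho,\nu$ be linear formulas whose values are constant within each round. Boolean combinations of them and of the phase define arguments $\vec\chi$ that spell $z_{\rho\nu}$ in the rounds satisfying $\mu$, and a power of $e$ in all other rounds. Let $\alpha$ be their argument word from position 0.

Fix a letter $a$ and consider

$$\bigvee_{j<\ell}\big(\mathit{phase}=j\ \wedge\ (K\cdot x_0ea^j)(\vec\chi)\big).$$

By Lemma 17(1), its value at *every* position is the verdict of $x_0e\alpha$. Let $\mathit{Test}(\mu,\rho,\nu)$ be this formula if $\sigma$ is true, and its negation otherwise.

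Suppose that $\mu$ holds in infinitely many rounds $t_1<t_2<\cdots$. By Lemma 17(3):

- $\mathit{Test}(\mu,\rho,\nu)$ is true if $\rho(t_{i+1})=\nu(t_i)$ for almost all $i$;
- it is false if $\nu(t_i)=0$ and $\rho(t_{i+1})=1$ for infinitely many $i$.

In particular, $\mathit{Inf}(\rho)=\neg\mathit{Test}(\mathit{true},\rho,\mathit{false})$ says that $\rho$ holds in infinitely many rounds. These formulas are constant along a play, so they may themselves be used inside $\mu$, $\rho$ and $\nu$.

In this construction a challenge does not stop the copy game. The *address* of round $t$ is $t\bmod N$. Let $\mathit{flag}$ say that the previous round was challenged. Let $p_1,\dots,p_n$ be the bits of that round's address, most significant first. Define successively

$$s_i=\neg\mathit{Inf}\Big(\mathit{flag}\wedge\bigwedge_{j<i}(p_j\leftrightarrow s_j)\wedge\neg p_i\Big).$$

On each play, these formulas spell one fixed address $s$. If there are infinitely many challenges, induction on $i$ shows that $s$ is the least address challenged infinitely often.

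Let $\mathit{match}$ say that the current address is $s$, and put

$$\psi=\mathit{Test}(\mathit{match},r,w)\wedge\mathit{Test}(\mathit{match},\neg r,\neg w).$$

This formula has $O(n^2)$ distinct subformulas.

If $z\in Z$, honest play satisfies both tests, whatever $s$ is. If $z\notin Z$, player 1 follows Lemma 12 and challenges exactly the lies. A play satisfying $\mathsf{GF}\mathit{goal}$ then has infinitely many lies at address $s$. Infinitely many of them have the same value of $r$, so one of the two tests fails. ∎

Propositions 13 and 14 give the remaining lower bounds in Theorem 3(1). For Theorem 3(2), note that an operator that is not fair is non-reversible, or reversible and not oblivious, or oblivious. Propositions 14, 16 and 18 cover these three cases.

### 6.5 Deciding the Classification

We prove Theorem 3(3). The finite graph of derivatives of $L$ is computable. Pumping in this graph, or in the graph of pairs of derivatives, gives the following tests.

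- $L$ is local iff no non-trivial derivative lies on a cycle.
- $L$ is oblivious iff $K\cdot y=K\cdot y'$ whenever $K$ lies on a cycle and $|y|=|y'|$.
- $L$ is reversible iff no two distinct derivatives that are fixed by a common non-empty word are merged by some word.

Each of these is a reachability question in a finite graph.

If $L$ is not oblivious, it is not fair. Otherwise compute the number $m$ of Lemma 17, and test whether this $m$ witnesses fairness. This asks whether each of finitely many ω-regular sets is contained in $L$ or disjoint from it.

If the test fails, the proof of Lemma 17 still produces its words, and these exclude every other block length $m'$. To see this, pad the four words $z_{cb}$ with copies of $e$ to a common length divisible by $mm'$, so that they share their last $2m'$ letters. Then

$$B_0x_0e\,(z_{00}z_{01}z_{11}z_{10})^\omega\quad\text{and}\quad B_0x_0e\,(z_{00}z_{11}z_{01}z_{10})^\omega$$

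have the same first block and the same recurring pairs for block length $m'$. By Lemma 17(3), exactly one of them lies in $L$. This completes the proof of Theorem 3. ∎

## 7. Comparison with Existing Results

**Individual logics.** Theorem 3 contains the known complexities of CTL [EH85, FL79], CTL⁺ [JL03], CTL\* [VS85, EJ99] and ATL\* [Sch08]. The doubly exponential upper bound of Proposition 7 is a standard argument. Such a bound is also known for CTL\* and CTL⁺ with regular languages as parameters [GMD19]. The contribution here is to determine exactly when it can be improved, and by how much.

**Classifications.** Meier, Mundhenk, Thomas and Vollmer [MMTV09] study the fragments of CTL and CTL\* obtained by restricting the standard operators and connectives. The closest earlier result is that of Weber [Web09]. He considers extensions of CTL and its fragment UB by Boolean combinations, fairness and two forms of past, and obtains a dichotomy between EXPTIME and 2EXPTIME. Both works start from a fixed list of temporal operators. Theorem 3 ranges over all ω-regular future operators, and an intermediate level appears.

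**Games.** Alur and La Torre [AL04], and Alur, La Torre and Madhusudan [ALM03], determine the complexity of games for several particular fragments of LTL, including EXPSPACE-complete ones. Proposition 10 is related to their use of automata with short simple paths.

**Techniques.** The separation of game rules from the automata that check the winning condition follows [FLL13]. The treatment of coalitions follows [GvD06, Sch08]. Comparing distant tape cells along a challenging path goes back to [VS85] and [JL03]. The exchange of factors at an idempotent in Lemma 17 is in the spirit of the characterisation of locally testable languages [BS73].

## 8. Further Work

The lower bounds use closure under derivatives. For a finite set of operators that is not closed, Theorem 3 gives only the upper bound of the basis it generates. Proposition 18 also relies on the sharing of subformulas, so it does not settle that case when formulas are written as trees.

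All our logics contain CTL and use future operators only. Without CTL, lower complexity classes occur. With past operators, the value of a nested formula can carry information about the future to later positions. It would be interesting to know whether the same three classes still suffice in that setting.
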